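\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof of the optimal stability of HLS inequalities]
{A short proof of the optimal stability of Hardy-Littlewood-Sobolev and
Sobolev inequalities with dimension-dependent constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Tang proved that the Hardy-Littlewood-Sobolev (HLS) and Sobolev
inequalities of a fixed order $s$ on $\R^n$ are stable with constants of the
optimal size $1/n$, extending the first-order theorem of Dolbeault, Esteban,
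Figalli, Frank and Loss. We give a short proof, which treats all $0<s<n/2$ at
once and yields explicit constants. Local stability is obtained by cutting the
perturbation at a single height. Global stability follows because, away from
the extremals, multiplication by a suitable affine function on the sphere
lowers the deficit. This step rests on a computation of Frank and Lieb. No
rearrangement, flow or reduction to nonnegative functions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, functions are real-valued, $n\ge1$, $0<s<\frac n2$, and
\[
p=\frac{2n}{n+2s},\qquad q=\frac{2n}{n-2s},\qquad
\theta=2-p=\frac{4s}{n+2s},\qquad \kappa=p-1=\frac{n-2s}{n+2s}.
\]
Thus $\theta,\kappa\in(0,1)$ and $\theta+\kappa=1$. The sharp
Hardy-Littlewood-Sobolev inequality, due to Lieb \cite{Lieb}, reads
\begin{equation}\label{hls}
\|g\|_p^2\ge \mathcal S_{s,n}\|(-\Delta)^{-s/2}g\|_2^2,\qquad
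\mathcal S_{s,n}=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}\,|\Sn|^{2s/n},
\end{equation}
for $g\in L^p(\R^n)$. Its extremals form the set
\[
\mathcal M_{HLS}=\big\{c\,(b+|x-x_0|^2)^{-\frac{n+2s}2}:
c\in\R,\ b>0,\ x_0\in\R^n\big\}.
\]
The dual statement is the Sobolev inequality
\begin{equation}\label{sob}
\|(-\Delta)^{s/2}U\|_2^2\ge \mathcal S_{s,n}\|U\|_q^2,\qquad U\in\dot H^s(\R^n),
\end{equation}
whose set of extremals is $\mathcal M_s=(-\Delta)^{-s}\mathcal M_{HLS}$.

Brezis and Lieb \cite{BrLi} raised the question of whether the deficit in
\eqref{sob} controls the distance to $\mathcal M_s$. Bianchi and Egnell
\cite{BiEg} showed that it does for $s=1$. After work on integer orders
\cite{LuWe,BaWeWi}, Chen, Frank and Weth \cite{ChFrWe} settled all
$0<s<\frac n2$, and Carlen \cite{Car} transferred the result to \eqref{hls} by
duality. These proofs rely on compactness and give no bound on the constants.
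Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} obtained a constant of
the optimal order $1/n$ for $s=1$. Chen, Lu and Tang then found explicit
constants for every $s$ in \cite{CLT1}, reached the optimal order for $0<s<1$
in \cite{CLT2}, and completed the picture in \cite{CLT3} as follows.

\begin{theoremA}
For each $s\ge1$ there is $\beta_s>0$ such that, for all $n>2s$ and
$g\in L^p(\R^n)$,
\[
\|g\|_p^2-\mathcal S_{s,n}\|(-\Delta)^{-s/2}g\|_2^2\ge
\frac{\beta_s}{n}\inf_{h\in\mathcal M_{HLS}}\|g-h\|_p^2 .
\]
\end{theoremA}

The proofs in \cite{DEFFL,CLT2,CLT3} have three stages. Near the extremals, the
perturbation is cut into three pieces according to its size, and the pieces are
handled with the help of $L^r$ bounds for spherical harmonics. A general
nonnegative function is then carried to this neighborhood by the competing
symmetries of Carlen and Loss \cite{CaLo} and a continuous rearrangement flow.
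Finally, a separate argument treats functions that change sign. In \cite{CLT3}
the second stage also requires a study of how the nearest extremal varies along
the flow. Later work on related inequalities still joins the function to the
extremals by a path, built from the CR Yamabe flow \cite{CLTW}, from
polarizations \cite{ZZ}, or from Steiner symmetrization and a nonlinear
iteration \cite{LW}.

The aim of this paper is a much shorter proof of Theorem A, in an explicit form
valid for all $0<s<\frac n2$. Set
\[
c_{n,s}=10^{-14}\,\kappa^3\,\frac sn .
\]

\begin{theorem}\label{thm-hls}
For all $0<s<\frac n2$ and $g\in L^p(\R^n)$,
\[
\|g\|_p^2-\mathcal S_{s,n}\|(-\Delta)^{-s/2}g\|_2^2\ge
\kappa\, c_{n,s}\inf_{h\in\mathcal M_{HLS}}\|g-h\|_p^2 .
\]
\end{theorem}

\begin{remark}
Since $\kappa$ increases with $n$, Theorem A follows with
$\beta_s=10^{-14}s\big(\frac{n_s-2s}{n_s+2s}\big)^4$, where $n_s$ is the least
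integer greater than $2s$. Low dimensions need no separate treatment.
\end{remark}

By duality we obtain the corresponding statement for \eqref{sob}.

\begin{theorem}\label{thm-sob}
For all $0<s<\frac n2$ and $U\in\dot H^s(\R^n)$,
\[
\|(-\Delta)^{s/2}U\|_2^2-\mathcal S_{s,n}\|U\|_q^2\ge
c_{n,s}\inf_{h\in\mathcal M_s}\|(-\Delta)^{s/2}(U-h)\|_2^2 .
\]
\end{theorem}

\begin{remark}
The best constant in Theorem \ref{thm-sob} is at most $\frac{4s}{n+2s+2}$
\cite{ChFrWe}. So $c_{n,s}$ has the optimal order $s/n$ whenever $2s/n$ stays
away from $1$. We have not tried to optimize the factor $10^{-14}$ or the
powers of $\kappa$.
\end{remark}

We now describe the proof and the origin of its ingredients. The division into
a local and a global step, and the idea of cutting the perturbation by height,
come from \cite{DEFFL}. From \cite{CLT3} we take the choice of the nearest
extremal in $\dot H^{-s}$ and the bound on the cross term between the pieces.
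What simplifies the local step is that one cut suffices: a weighted H\"older
inequality shows that the whole part above the cut satisfies \eqref{hls} with
room to spare.

For the global step, we minimize the deficit over all functions at a fixed
positive distance or more from the extremals. If an almost minimizer lies near
the boundary of this set, local stability applies to it. Otherwise we move its
center of mass to the origin and multiply it by one of the functions
$1\pm t\xi_j$ on the sphere. This lowers the deficit by a definite amount,
which is absurd. These variations, and the spectral inequality behind them, are
those used by Frank and Lieb \cite{FL1,FL2} to identify the exact optimizers;
the device goes back to Hersch \cite{He} and Chang and Yang \cite{CY}. The
point here is that they apply to almost minimizers, with no Euler-Lagrange
equation, and that the gain may depend on $n$ in any way. The use of duality
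and uniform convexity follows Carlen \cite{Car}.

Apart from standard facts on conformal maps, we quote only three results:
Lieb's inequality \eqref{hls}, the Funk-Hecke formula \eqref{FH}, and the
Ball-Carlen-Lieb inequality \eqref{BCL}.

Section 2 contains the local estimate. Section 3 passes to the global one and
proves Theorem \ref{thm-hls}, and Section 4 proves Theorem \ref{thm-sob}. Two
standard lemmas are proved in Section 5 for completeness.

\section{Local stability of the HLS inequality}

\subsection{The problem on the sphere}
Integrals and norms on $\Sn\subset\R^{n+1}$ refer to the uniform probability
measure $\sigma$, and $\bar f=\int f$. For $\nu>0$, let $\cP_{2\nu}$ be the
integral operator whose kernel $k_\nu(\xi,\eta)$ is the positive multiple of
$|\xi-\eta|^{2\nu-n}$ for which $\cP_{2\nu}1=1$. By the Funk-Hecke formula, it
acts on spherical harmonics of degree $l$ as multiplication by
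\begin{equation}\label{FH}
\lambda_l(\nu)=\prod_{j=0}^{l-1}\frac{n-2\nu+2j}{n+2\nu+2j}.
\end{equation}
See \cite{Be,FL2}; the formula extends from $0<\nu<\frac n2$ to all $\nu>0$ by
analyticity. The numbers $\lambda_l=\lambda_l(s)$ are positive and decreasing,
and
\begin{equation}\label{gap}
\lambda_0=1,\qquad\lambda_1=\kappa,\qquad
\frac{\kappa}{\lambda_2}=1+\frac{4s}{n-2s+2}\ge1+\frac\theta3 .
\end{equation}
We write $\|f\|_*^2=\langle\cP_{2s}f,f\rangle$.

Let $\Sigma:\R^n\to\Sn$ be the inverse stereographic projection and $J_\Sigma$
its Jacobian. The formula $g=(J_\Sigma/|\Sn|)^{1/p}f\circ\Sigma$ identifies
$f\in L^p(\Sn)$ with $g\in L^p(\R^n)$, and
\begin{equation}\label{stereo}
\|g\|_p=\|f\|_p,\qquad \mathcal S_{s,n}\|(-\Delta)^{-s/2}g\|_2^2=\|f\|_*^2 ;
\end{equation}
see \cite[Chapter 4]{LL}. So \eqref{hls} becomes $\|f\|_*\le\|f\|_p$. For a
M\"obius transformation $\Phi$ of $\Sn$ with Jacobian $J_\Phi$, put
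$f_\Phi=J_\Phi^{1/p}f\circ\Phi$. The map $f\mapsto f_\Phi$ preserves both
$\|\cdot\|_p$ and $\|\cdot\|_*$, we have $(f_\Phi)_\Psi=f_{\Phi\circ\Psi}$, and
$\mathcal M_{HLS}$ corresponds to the set $M$ of all functions $c\,1_\Phi$,
$c\in\R$. Define
\begin{align*}
\delta(f)&=\|f\|_p^2-\|f\|_*^2,& d(f)&=\inf_{h\in M}\|f-h\|_*,\\
m(f)&=\sup_\Phi\Big|\int f_\Phi\Big|,& D(f)&=\|f\|_p^2-m(f)^2 .
\end{align*}
These quantities do not change when $f$ is replaced by $\pm f_\Phi$, and $m$ is
a seminorm with $m(f)\le\|f\|_p$. Minimizing
$\|f_\Phi-c\|_*^2=\|f\|_*^2-2c\int f_\Phi+c^2$ over $c$ and $\Phi$ gives
\begin{equation}\label{Dd}
d(f)^2=\|f\|_*^2-m(f)^2,\qquad\text{hence}\qquad D(f)=\delta(f)+d(f)^2 .
\end{equation}
The uniform convexity of $L^p$ (Lemma \ref{lem-convex}) gives
\begin{equation}\label{convex}
\kappa\|f-\bar f\|_p^2\le\|f\|_p^2-\bar f^{\,2}.
\end{equation}
Applying this to $f_\Phi$ and taking the infimum over $\Phi$, we find
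\begin{equation}\label{Dp}
\kappa\inf_{h\in M}\|f-h\|_p^2\le D(f).
\end{equation}
Thus $D$ controls both distances, and our task is to prove
$\delta\ge c_{n,s}D$.

\subsection{Local stability}
Fix $\varepsilon=2\cdot10^{-13}\kappa^3$.

\begin{lemma}\label{lem-local}
If $\|f\|_p=1$ and $D(f)\le2\varepsilon$, then
$\delta(f)\ge\frac{\theta}{24}D(f)$.
\end{lemma}

We reduce this to an estimate near the constant function.

\begin{lemma}\label{lem-orth}
If $\int r=0$, $\int\xi\, r=0$ and $\|r\|_p\le10^{-6}\kappa$, then
$\delta(1+r)\ge\frac{2\theta}{45}\|r\|_*^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-local}]
Write $m=m(f)$, so that $m^2=1-D(f)\ge\frac12$. By Lemma \ref{lem-center}(i) we
may assume that $f=m(1+r)$ with $\int r=0$ and $\int\xi\, r=0$. By
\eqref{convex}, $\kappa m^2\|r\|_p^2\le D(f)\le2\varepsilon$, so
$\|r\|_p^2\le4\varepsilon/\kappa\le10^{-12}\kappa^2$. By \eqref{Dd},
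$m^2\|r\|_*^2=d(f)^2=D(f)-\delta(f)$. Lemma \ref{lem-orth} now gives
$\delta(f)\ge\frac{2\theta}{45}(D(f)-\delta(f))$, and therefore
$\delta(f)\ge\frac{2\theta}{47}D(f)$.
\end{proof}

\subsection{Splitting the deficit}

\begin{proof}[Proof of Lemma \ref{lem-orth}]
We cut $r$ at the height $\gamma=\frac1{15}$. Put
\[
u=\max\{-\gamma,\min\{r,\gamma\}\},\qquad v=r-u,\qquad
w=(1+|r|)^{-\theta},\qquad\rho=\kappa(1+\gamma)^{-\theta}.
\]
The derivative of $t\mapsto|1+t|^p$ is locally absolutely continuous, and the
second derivative is $p\kappa|1+t|^{-\theta}\ge p\kappa(1+|t|)^{-\theta}$. We
use Taylor's formula and split the integral at $t=|u|$, noting that
$|r|=|u|+|v|$:
\[
\frac2p\big(|1+r|^p-1-pr\big)\ge2\kappa\int_0^{|r|}
\frac{|r|-t}{(1+t)^{\theta}}\,dt\ge\rho\,(u^2+2uv)+\kappa\,wv^2 .
\]
Since $X^{2/p}\ge1+\frac2p(X-1)$ for $X\ge0$ and $\int r=0$, it follows that
\begin{equation}\label{split}
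\|1+r\|_p^2\ge1+\rho\int(u^2+2uv)+\kappa\int wv^2 .
\end{equation}

\emph{The first integral.} Let $\Pi$ be the projection that removes the
spherical harmonics of degrees $0$ and $1$. Since $\lambda_l\le1$ for all $l$
and $\lambda_l\le\lambda_2$ for $l\ge2$,
\[
\int u^2\ge\|u\|_*^2+(\lambda_2^{-1}-1)\|\Pi u\|_*^2 .
\]
The kernel $k_s$ is positive and $\cP_{2s}1=1$, so $|\cP_{2s}u|\le\gamma$. As
$uv=\gamma|v|$, this gives $\int uv\ge\langle\cP_{2s}u,v\rangle$. Hence
\begin{equation}\label{first}
\int(u^2+2uv)\ge\|r\|_*^2-\|v\|_*^2+(\lambda_2^{-1}-1)\|\Pi u\|_*^2 .
\end{equation}

\emph{The second integral.} Where $v\ne0$ we have $1+|r|\le16|r|$, and so
$|v|^p\le(wv^2)^{p/2}(16|r|)^{p\theta/2}$ everywhere. We apply the HLS
inequality, H\"older's inequality with exponents $2/p$ and $2/\theta$, and the
bound $16\cdot10^{-6}<e^{-11}$:
\[
\|v\|_*^2\le\|v\|_p^2\le(16\|r\|_p)^\theta\int wv^2
\le(e^{-11}\kappa)^\theta\int wv^2 .
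\]
Since $\kappa^{1-\theta}=e^{\kappa\log\kappa}\ge e^{\kappa-1}=e^{-\theta}$, we
obtain
\begin{equation}\label{second}
\kappa\int wv^2\ge e^{10\theta}\|v\|_*^2\ge(1+10\theta)\|v\|_*^2 .
\end{equation}

\emph{Conclusion.} By \eqref{gap} and the inequality
$(1+\gamma)^{-\theta}\ge1-\gamma\theta$,
\[
\rho(\lambda_2^{-1}-1)\ge\frac{15}{16}\Big(\frac\kappa{\lambda_2}-\kappa\Big)
\ge\frac54\,\theta,\qquad 1-\frac{16}{15}\,\theta\le\rho\le1 .
\]
We insert \eqref{first} and \eqref{second} into \eqref{split} and subtract
$\|1+r\|_*^2=1+\|r\|_*^2$, to get
\[
\delta(1+r)\ge\theta\Big(\frac54\|\Pi u\|_*^2+10\|v\|_*^2
-\frac{16}{15}\|r\|_*^2\Big).
\]
Finally, $r=\Pi r=\Pi u+\Pi v$ and $\|\Pi v\|_*\le\|v\|_*$. So the
Cauchy-Schwarz inequality gives
\[
\|r\|_*^2\le\big(\|\Pi u\|_*+\|v\|_*\big)^2\le
\Big(\frac45+\frac1{10}\Big)\Big(\frac54\|\Pi u\|_*^2+10\|v\|_*^2\Big).
\]
The lemma follows because $\frac{10}9-\frac{16}{15}=\frac2{45}$.
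\end{proof}

\section{Global stability of the HLS inequality}

\subsection{Lowering the deficit}
The first lemma is the key inequality of Frank and Lieb \cite{FL2}, with a
remainder term.

\begin{lemma}\label{lem-FL}
For every $f\in L^p(\Sn)$,
\[
\sum_{j=1}^{n+1}\|\xi_jf\|_*^2\ge\kappa\|f\|_*^2+\frac{\theta}{n+1}\,d(f)^2 .
\]
\end{lemma}

\begin{proof}
Since $1-\xi\cdot\eta=\frac12|\xi-\eta|^2$, the kernel
$(1-\xi\cdot\eta)k_s(\xi,\eta)$ is a multiple of $k_{s+1}(\xi,\eta)$. Its
integral in $\eta$ is $1-\lambda_1=\theta$, so it equals $\theta k_{s+1}$.
Therefore
\[
\sum_{j=1}^{n+1}\|\xi_jf\|_*^2=\|f\|_*^2-\theta\langle\cP_{2s+2}f,f\rangle .
\]
For $l\ge1$, formula \eqref{FH} gives
\[
\frac{\lambda_l(s+1)}{\lambda_l(s)}
=\frac{n-2s-2}{n-2s-2+2l}\cdot\frac{n+2s}{n+2s+2l}\le\frac n{n+1},
\]
because the first factor is less than $1$ and the second lies in
$(0,\frac n{n+1}]$. Hence
\[
\langle\cP_{2s+2}f,f\rangle\le\|f\|_*^2-\frac1{n+1}\|f-\bar f\|_*^2
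\]
for $f\in L^2$, and by density for $f\in L^p$. It remains to note that
$\|f-\bar f\|_*\ge d(f)$.
\end{proof}

\begin{lemma}\label{lem-descent}
There is an absolute constant $C>0$ with the following property. If
$\|f\|_p=1$, $\int\xi\,|f|^p=0$ and $0<t\le\frac12$, then one of the $2(n+1)$
functions $g=(1\pm t\xi_j)f$ satisfies
\[
\|g\|_*^2-\|f\|_*^2\,\|g\|_p^2\ge\frac{\theta t^2}{(n+1)^2}\,d(f)^2-Ct^3 .
\]
\end{lemma}

\begin{proof}
Since $|\xi_j|\le1$ and $\int\xi_j|f|^p=0$, Taylor's formula gives
\[
\|g\|_p^2=\Big(\int(1\pm t\xi_j)^p|f|^p\Big)^{2/p}
=1+\kappa t^2\int\xi_j^2|f|^p+O(t^3),
\]
with an absolute implied constant. Let $\mathbb E$ denote the average over $j$
and the sign. Using $\sum_j\xi_j^2=1$, we obtain
\[
\mathbb E\|g\|_p^2=1+\frac{\kappa t^2}{n+1}+O(t^3),\qquad
\mathbb E\|g\|_*^2=\|f\|_*^2+\frac{t^2}{n+1}\sum_{j=1}^{n+1}\|\xi_jf\|_*^2 .
\]
By Lemma \ref{lem-FL} and $\|f\|_*\le1$, the asserted inequality holds on
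average. So it holds for some $g$.
\end{proof}

\subsection{Stability away from the extremals}

\begin{lemma}\label{lem-far}
If $\|f\|_p=1$ and $D(f)\ge\varepsilon$, then
$\delta(f)\ge\frac{\theta\varepsilon}{24}$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\{f:\|f\|_p=1,\ D(f)\ge\varepsilon\}$ and
$\delta_0=\inf_{\mathcal A}\delta\ge0$, and suppose that
$\delta_0<\frac{\theta\varepsilon}{24}$. Fix $t\in(0,\frac\varepsilon4]$ so
small that
\[
\mu:=\frac{\theta\varepsilon t^2}{(n+1)^2}-Ct^3>0 .
\]
Then choose $f\in\mathcal A$ with
$\delta(f)<\min\{\frac{\theta\varepsilon}{24},\,\delta_0+\frac\mu4\}$. By Lemma
\ref{lem-center}(ii) we may assume that $\int\xi\,|f|^p=0$.

Lemma \ref{lem-local} forces $D(f)>2\varepsilon$, and then
$d(f)^2=D(f)-\delta(f)>\varepsilon$. Take $g$ from Lemma \ref{lem-descent} and
put $\tilde g=g/\|g\|_p$. Since $\|g-f\|_p\le t$, we have
$\|\tilde g-f\|_p\le2t$, and so
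\[
D(\tilde g)=1-m(\tilde g)^2\ge1-m(f)^2-4t>\varepsilon .
\]
Thus $\tilde g\in\mathcal A$. On the other hand, $\|g\|_p\le2$ gives
\[
\delta(f)-\delta(\tilde g)
=\frac{\|g\|_*^2-\|f\|_*^2\,\|g\|_p^2}{\|g\|_p^2}\ge\frac\mu4 .
\]
Hence $\delta(\tilde g)<\delta_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hls}]
If $\|f\|_p=1$, then $D(f)\le1$, so Lemmas \ref{lem-local} and \ref{lem-far}
give $\delta(f)\ge\frac{\theta\varepsilon}{24}D(f)$. As $\theta\ge2s/n$, we
have $\frac{\theta\varepsilon}{24}\ge c_{n,s}$. By homogeneity,
\begin{equation}\label{main}
\delta(f)\ge c_{n,s}D(f)\qquad\text{for all }f\in L^p(\Sn).
\end{equation}
The theorem follows from \eqref{main}, \eqref{Dp} and \eqref{stereo}.
\end{proof}

\section{Stability of the Sobolev inequality}

We prove Theorem \ref{thm-sob} by completing a square, as in \cite{Car,CLT1}.
Write $S=\mathcal S_{s,n}$, $c=c_{n,s}$ and
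$\|U\|_{\dot H^s}=\|(-\Delta)^{s/2}U\|_2$. Given $0\ne U\in\dot H^s(\R^n)$, set
\[
g=\|U\|_q^{2-q}|U|^{q-2}U,\qquad V=S(-\Delta)^{-s}g,
\]
and let $f\in L^p(\Sn)$ correspond to $g$. Since $\|g\|_p^2=\|U\|_q^2=\int Ug$,
expanding $\|U-V\|_{\dot H^s}^2$ and using \eqref{stereo} gives
\[
\|U\|_{\dot H^s}^2-S\|U\|_q^2=\|U-V\|_{\dot H^s}^2+S\,\delta(f).
\]
By \eqref{main} and \eqref{Dd}, $\delta(f)\ge\frac c{1-c}d(f)^2$. Because
$\mathcal M_s=(-\Delta)^{-s}\mathcal M_{HLS}$, we also have
$S\,d(f)^2=\inf_{h\in\mathcal M_s}\|V-h\|_{\dot H^s}^2$. The elementary
inequality $x^2+\frac c{1-c}y^2\ge c(x+y)^2$ now yields
\[
\|U\|_{\dot H^s}^2-S\|U\|_q^2\ge
c\Big(\|U-V\|_{\dot H^s}+\inf_{h\in\mathcal M_s}\|V-h\|_{\dot H^s}\Big)^2
\ge c\inf_{h\in\mathcal M_s}\|U-h\|_{\dot H^s}^2 .
\]
This proves Theorem \ref{thm-sob}.

\section{Appendix}

\subsection{Two conformal normalizations}
Part (i) below is the usual orthogonality condition at a nearest extremal, and
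part (ii) is Hersch's center of mass lemma \cite{He,FL2}. Both have a
well-known variational proof.

\begin{lemma}\label{lem-center}
Let $f\in L^p(\Sn)$ with $\|f\|_p=1$.
\begin{itemize}
\item[(i)] If $m(f)>0$, there is $\Phi$ with $|\int f_\Phi|=m(f)$ and
$\int\xi\,f_\Phi=0$.
\item[(ii)] There is $\Phi$ with $\int\xi\,|f_\Phi|^p=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The Jacobians of M\"obius transformations are exactly the functions $K_a^n$,
where $K_a(\xi)=(1-|a|^2)/|\xi-a|^2$ and $a\in\R^{n+1}$, $|a|<1$. Writing
$J_{\Phi^{-1}}=K_a^n$, consider
\[
A_f(\Phi)=\Big|\int f_\Phi\Big|=\Big|\int fK_a^{n/q}\Big|,\qquad
B_f(\Phi)=\int|f|^p\log J_{\Phi^{-1}}=n\int|f|^p\log K_a .
\]
Both are continuous functions of $a$. Given $0<\alpha\le\frac13$, choose
$\tau>0$ such that $|f|^p$ has integral at most $\alpha$ over every cap of
radius $\tau$. We have $K_a\le2/(1-|a|)$ everywhere. For $|a|$ near $1$ we also
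have $K_a\le C_\tau(1-|a|)$ outside the cap centered at $a/|a|$. Since
$\int K_a^n=1$, H\"older's inequality gives
$\limsup_{|a|\to1}A_f\le\alpha^{1/p}$, and so $A_f\to0$ as $|a|\to1$. The same
two bounds give $B_f\le\frac n3\log(1-|a|)+O(1)\to-\infty$. Hence $A_f$ and
$B_f$ attain their maxima.

By the chain rule, $A_f(\Phi\circ\Psi)=A_{f_\Phi}(\Psi)$ and
$B_f(\Phi\circ\Psi)=B_f(\Phi)+B_{f_\Phi}(\Psi)$. So if $\Phi$ maximizes $A_f$
(respectively $B_f$), then $A_{f_\Phi}$ (respectively $B_{f_\Phi}$) is maximal
at $a=0$. As $K_a(\xi)=1+2a\cdot\xi+O(|a|^2)$, the vanishing of the gradient at
$a=0$ gives (i) (respectively (ii)).
\end{proof}

\subsection{Uniform convexity}
Ball, Carlen and Lieb \cite{BCL} proved that, for $1<p\le2$ and $F,G\in L^p$,
\begin{equation}\label{BCL}
\tfrac12\big(\|F+G\|_p^2+\|F-G\|_p^2\big)\ge\|F\|_p^2+(p-1)\|G\|_p^2 .
\end{equation}
The following consequence is known; see \cite{RX}.

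\begin{lemma}\label{lem-convex}
Inequality \eqref{convex} holds for every $f\in L^p(\Sn)$.
\end{lemma}

\begin{proof}
Let $r=f-\bar f$ and $\psi(t)=\|\bar f+tr\|_p^2-\kappa t^2\|r\|_p^2$. By
\eqref{BCL}, the continuous function $\psi$ is midpoint convex, hence convex.
Jensen's inequality gives $\|\bar f+tr\|_p^2\ge\bar f^{\,2}=\psi(0)$. So for
$0<t<1$,
\[
\psi(1)-\psi(0)\ge\frac{\psi(t)-\psi(0)}t\ge-\kappa t\|r\|_p^2 .
\]
Letting $t\to0$ gives $\psi(1)\ge\psi(0)$, which is \eqref{convex}.
\end{proof}

\end{document}
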